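\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,parskip}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\set}{\{}{\}}
\newcommand{\cO}{\mathcal{O}}

\title{A short proof of the tripartite Zarankiewicz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a 1975 question of Bollob\'as, Erd\H{o}s, and Szemer\'edi, Di~Braccio and Illingworth proved that minimum degree $n+\cO(n^{1-1/t})$ forces $K_{t,t,t}$ in an $n\times n\times n$ tripartite graph. We give a short proof of their theorem. Its two density increment arguments are replaced by a random sample of constant size and the choice of one extremal vertex. The only result we quote is the K\H{o}v\'ari--S\'os--Tur\'an theorem.
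\end{abstract}

\section{Introduction}\label{sec:intro}

Among the basic questions of extremal graph theory is the problem of Zarankiewicz~\cite{Zar51}: determine the largest number $z(n;t)$ of edges in a $K_{t,t}$-free bipartite graph with $n$ vertices on each side. K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST54} showed that $z(n;t)=\cO(n^{2-1/t})$. This order of magnitude is correct for $t=2$~\cite{KST54} and $t=3$~\cite{Bro66}, and is conjectured to be correct for every $t\geq2$.

Now consider an \emph{$n\times n\times n$ tripartite graph}, that is, one with three parts of $n$ vertices each. Such a graph can be bipartite and have minimum degree $n$, but Graver (see~\cite{BES75}) proved that minimum degree $n+1$ forces a triangle. Bollob\'as, Erd\H{o}s, and Szemer\'edi~\cite{BES75} asked how much more is needed for a blow-up of the triangle.

\begin{prob}[Bollob\'as--Erd\H{o}s--Szemer\'edi]\label{prob:BES}
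Given $t$, how large must $\tau=\tau(n)$ be for minimum degree $n+\tau$ to force $K_{t,t,t}$ in an $n\times n\times n$ tripartite graph?
\end{prob}

They conjectured that $\tau=\cO(n^{1/2})$ suffices when $t=2$. Their argument, as corrected by Bhalkikar and Zhao~\cite{BZ23}, gives $\tau=\cO(n^{1-1/(3t^2)})$. Chen, He, Lo, Luo, Ma, and Zhao~\cite{CHLLMZ24} lowered the exponent to $1-1/(t(t+1))$. Independently, Di~Braccio and Illingworth~\cite{DI24} settled the conjecture by proving the following theorem, which is tight up to the constant whenever $z(n;t)=\Theta(n^{2-1/t})$.

\begin{thm}[Di~Braccio--Illingworth]\label{thm:main}
For each integer $t\geq1$ there exists $K=K(t)$ such that every $n\times n\times n$ tripartite graph of minimum degree at least $n+Kn^{1-1/t}$ contains $K_{t,t,t}$.
\end{thm}

To our knowledge theirs is the only previous proof. It first locates one of two configurations through a case analysis. The first configuration is treated by applying a density increment $2t$ times. The second is converted into a structure called a squad, and a maximal squad is then subjected to another iterative argument. Both branches rest on dependent random choice and on a structural lemma derived from it.

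The aim of this note is to prove Theorem~\ref{thm:main} without this machinery. There are two new steps. We single out a class of \emph{bad} edges and show, by sampling a bounded number of vertices, that they cannot be dense between two large sets. We then find a concentration of bad edges next to one suitably chosen vertex. Nothing is iterated.

Several ingredients come from earlier work. Comparing forward degrees along an edge is standard for this problem (see~\cite{CHLLMZ24,DI24}), and the notion of a booster is due to Di~Braccio and Illingworth. Our Lemma~\ref{lem:dense} plays the role of their Lemmas~5.2 and~5.4, with a different proof. Our Lemma~\ref{lem:sparse} is essentially a count that occurs within the proof of their Lemma~5.5, and they too use the non-neighbourhood of a single vertex, in the proof of their Lemma~5.1. No result of~\cite{DI24} is assumed here.

Section~\ref{sec:tools} contains the counting tools and Section~\ref{sec:bad} defines bad edges. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} notes a small extension.

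\section{Counting tools}\label{sec:tools}

We write $N(S)$ for the set of vertices adjacent to every vertex of $S$, and $\deg(u,v)\coloneqq\abs{N(\set{u,v})}$. The number of edges between disjoint sets $A$ and $B$ is $e(A,B)$, and $e(v,B)\coloneqq e(\set{v},B)$.

We need the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST54} for parts of unequal size (see~\cite[Chapter~VI]{Bol78}).

\begin{thm}\label{thm:KST}
Let $s,t\geq1$ be integers. A bipartite graph with parts $P$ and $Q$ in which no $t$ vertices of $P$ have $s$ common neighbours has at most $(s-1)^{1/t}\abs{P}\abs{Q}^{1-1/t}+(t-1)\abs{Q}$ edges. In particular, if it is $K_{t,t}$-free, then it has at most $t(\abs{P}\abs{Q}^{1-1/t}+\abs{Q})$ edges.
\end{thm}

The absence of $K_{t,t,t}$ will be used only through the next lemma.

\begin{lem}\label{lem:stars}
Let $G$ be a $K_{t,t,t}$-free $n\times n\times n$ tripartite graph, let $T$ be a set of $t$ vertices in one part, and let $V'$ be another part. If $d\geq2tn^{1-1/t}$, then at most $2tn/d$ vertices $v\in V'\cap N(T)$ satisfy $\abs{N(T\cup\set{v})}\geq d$.
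\end{lem}

\begin{proof}
Let $P$ be the set of these vertices and let $Q$ be the set of vertices of $N(T)$ in the third part. A $K_{t,t}$ between $P$ and $Q$ would form a $K_{t,t,t}$ with $T$. Hence, by Theorem~\ref{thm:KST},
\[
d\abs{P}\leq e(P,Q)\leq t\abs{P}n^{1-1/t}+tn\leq\tfrac12d\abs{P}+tn.\qedhere
\]
\end{proof}

\section{Degrees, boosters, and bad edges}\label{sec:bad}

Let $G$ be an $n\times n\times n$ tripartite graph with parts $V_1,V_2,V_3$ (indices are taken modulo~3) and minimum degree at least $n+\tau$, where $\tau>0$. An edge $uv$ with $u\in V_i$ and $v\in V_{i+1}$ is a \emph{forward edge} of $u$. For $v\in V_i$ put
\[
N^+(v)\coloneqq N(v)\cap V_{i+1},\qquad \deg^+(v)\coloneqq\abs{N^+(v)},\qquad M(v)\coloneqq V_{i-1}\setminus N(v).
\]
We call $\deg^+(v)$ the \emph{forward degree} of $v$. As $v$ has degree $\deg^+(v)+n-\abs{M(v)}$, the minimum degree condition says that
\begin{equation}\label{eq:degree}
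\deg^+(v)\geq\abs{M(v)}+\tau.
\end{equation}
In particular, every forward degree lies between $\tau$ and $n$. Note also that the common neighbourhood of the ends of a forward edge $uv$ is $N^+(v)\setminus M(u)$.

\begin{defi}[bad edges, good vertices]\label{def:bad}
A forward edge $uv$ is
\begin{itemize}
\item a \emph{booster} if $\deg^+(v)\geq\deg^+(u)$,
\item \emph{heavy} if $\deg(u,v)\geq\frac14\deg^+(v)$.
\end{itemize}
It is \emph{bad} if it is a booster or heavy, and \emph{good} otherwise. A vertex is \emph{good} if at least half of its forward edges are good.
\end{defi}

Thus, along a good edge $uv$ the forward degree drops, and more than three quarters of $N^+(v)$ lies in $M(u)$. On the other hand, if $uv$ is a booster and $V_j$ is the part containing neither of its ends, then \eqref{eq:degree} gives
\begin{equation}\label{eq:booster}
e(u,V_j)+e(v,V_j)=n-\abs{M(u)}+\deg^+(v)\geq n+\tau.
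\end{equation}
So every booster lies in at least $\tau$ triangles. A vertex of least forward degree has a forward edge, and that edge is a booster. This proves Graver's theorem, which is the case $t=1$ of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $t\geq2$, let $K$ be sufficiently large in terms of $t$, and put
\[
\tau\coloneqq Kn^{1-1/t},\qquad\lambda\coloneqq\frac1{64t}.
\]
Note that $\tau\geq K$ and $\tau^2\geq K^2n$. Throughout this section we suppose, for a contradiction, that $G$ is a $K_{t,t,t}$-free $n\times n\times n$ tripartite graph with minimum degree at least $n+\tau$.

The plan is as follows. Lemma~\ref{lem:initial} finds sets $A$ and $B$, with $\abs{B}\leq2\abs{A}$, such that a quarter of the forward edges of each vertex of $A$ are bad and end in $B$. Lemma~\ref{lem:dense} says that bad edges are nowhere dense, so many vertices of $A$ have small forward degree. By Lemma~\ref{lem:sparse}, these send few edges to the vertices of $B$ with large forward degree. But the other vertices of $B$ are each adjacent to most of them, which makes the bad edges dense after all.

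\subsection{Finding the initial configuration}

\begin{lem}\label{lem:initial}
There are $r\in[\tau,n]$, an index $i$, and sets $A\subseteq V_i$ and $B\subseteq V_{i+1}$ such that $\abs{A}\geq r/2$, $\abs{B}\leq r$, and every $a\in A$ sends at least $\frac14\deg^+(a)$ bad edges to $B$.
\end{lem}

\begin{proof}
If no vertex is good, take $r=n$, $A=V_1$, and $B=V_2$. Otherwise, let $u$ be a good vertex whose forward degree is as small as possible, say $u\in V_{i-1}$, and put
\[
r\coloneqq\deg^+(u),\qquad A\coloneqq\set{a\in N^+(u)\colon ua\text{ is good}},\qquad B\coloneqq M(u).
\]
Then $A\subseteq V_i$ and $B\subseteq V_{i-2}=V_{i+1}$. We have $\abs{A}\geq r/2$ because $u$ is good, and $\abs{B}\leq r$ by~\eqref{eq:degree}.

Let $a\in A$. Since $ua$ is not a booster, $\deg^+(a)<r$. By the choice of $u$, the vertex $a$ is not good, so more than half of its forward edges are bad. Since $ua$ is not heavy, fewer than a quarter of the forward edges of $a$ end outside $B$. The lemma follows.
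\end{proof}

\subsection{Dense regime}

\begin{lem}\label{lem:dense}
If $A\subseteq V_i$ and $B\subseteq V_{i+1}$ both have size at least $\tau/8$, then there are fewer than $\lambda\abs{A}\abs{B}$ bad edges between them.
\end{lem}

\begin{proof}
Fix a positive integer $m$, depending only on $t$, such that
\begin{equation}\label{eq:m}
8tm+2t\bigl(m^{2-1/(2t)}+m\bigr)\leq\tfrac12\lambda m^2.
\end{equation}
As $K$ is large, $\tau/8\geq m$. Choose $m$-element sets $A'\subseteq A$ and $B'\subseteq B$ independently and uniformly at random. A \emph{star} is a pair $(T,v)$, where $T$ is a $t$-element subset of one of $A',B'$ and $v$ is a vertex of the other that lies in $N(T)$. There are at most $2m^{t+1}$ stars. Call a star \emph{rich} if $\abs{N(T\cup\set{v})}\geq d\coloneqq\tau/(16m^{t+1})$.

Since $K$ is large, $d\geq2tn^{1-1/t}$. So, given $A'$, Lemma~\ref{lem:stars} shows that at most $m^t\cdot2tn/d$ vertices of $B$ could form a rich star with a subset of $A'$. Each of them lies in $B'$ with probability $m/\abs{B}\leq8m/\tau$. The same holds with $A$ and $B$ exchanged, so a rich star exists with probability at most
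\[
2\cdot m^t\cdot\frac{2tn}{d}\cdot\frac{8m}{\tau}=\frac{512\,t\,m^{2t+2}\,n}{\tau^2}\leq\frac{512\,t\,m^{2t+2}}{K^2}<\frac{\lambda}{2}.
\]

Suppose now that no star is rich. Let $U\subseteq V_{i+2}$ be the union of the sets $N(T\cup\set{v})$ over all stars $(T,v)$. Then $\abs{U}\leq2m^{t+1}d=\tau/8$. We bound the two kinds of bad edges between $A'$ and $B'$ in turn.

\emph{Each $b\in B'$ receives fewer than $8t$ heavy edges from $A'$.}
Count the triangles $abc$ with $a\in A'$ and $c\in N^+(b)\setminus U$. Each heavy edge $ab$ lies in at least $\frac14\deg^+(b)-\tau/8\geq\frac18\deg^+(b)$ of them. Each $c$ lies in fewer than $t$ of them, since otherwise $t$ of the corresponding vertices $a$ would form a star with $b$ and put $c$ in $U$. So there are fewer than $t\deg^+(b)$ such triangles, and hence fewer than $8t$ heavy edges.

\emph{The boosters between $A'$ and $B'$ contain no $K_{2t,2t}$.}
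Suppose that they contain one, with vertex set $W$. A vertex of $V_{i+2}$ with more than $2t$ neighbours in $W$ has at least $t$ on one side of $W$ and at least one on the other, so it belongs to $U$. Therefore
\[
e(W,V_{i+2})\leq2t(n-\abs{U})+4t\abs{U}\leq2t(n+\tau/8).
\]
However, summing \eqref{eq:booster} over a perfect matching of the $K_{2t,2t}$ gives $e(W,V_{i+2})\geq2t(n+\tau)$, a contradiction.

By these two statements, Theorem~\ref{thm:KST}, and~\eqref{eq:m}, the density of bad edges between $A'$ and $B'$ is at most $\lambda/2$ whenever no star is rich. It is always at most $1$, so its expectation is less than $\lambda/2+\lambda/2$. This expectation equals the density of bad edges between $A$ and $B$.
\end{proof}

\subsection{Sparse regime}

\begin{lem}\label{lem:sparse}
Let $r\in[\tau,n]$, and let $A\subseteq V_i$ and $B\subseteq V_{i+1}$ satisfy $\abs{A}\geq r/4$ and $\abs{B}\leq r$. If $\deg^+(a)\leq r/(16t)$ for all $a\in A$ and $\deg^+(b)\geq r/8$ for all $b\in B$, then $e(A,B)<\tau\abs{A}/8$.
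\end{lem}

\begin{proof}
Suppose not. Then the average number $x$ of neighbours in $A$ of a vertex of $B$ satisfies $x\geq\tau\abs{A}/(8\abs{B})\geq\tau/32\geq t$. By convexity,
\[
\sum_{b\in B}\binom{e(b,A)}{t}\geq\abs{B}\binom{x}{t}\geq\abs{B}\Bigl(\frac{x}{t}\Bigr)^t\geq\abs{A}^t\Bigl(\frac{\tau}{8t}\Bigr)^t\abs{B}^{1-t}.
\]
As $A$ has at most $\abs{A}^t$ subsets of size $t$, one of them, $T$, satisfies
\begin{equation}\label{eq:T}
\abs{B\cap N(T)}\geq\Bigl(\frac{\tau}{8t}\Bigr)^tr^{1-t}=\Bigl(\frac{K}{8t}\Bigr)^t\Bigl(\frac nr\Bigr)^{t-1}>\frac{32tn}{r},
\end{equation}
where we used that $t\geq2$, $r\leq n$, and $K$ is large. By \eqref{eq:degree}, every $b\in B\cap N(T)$ has
\[
\abs{N(T\cup\set{b})}\geq\deg^+(b)-\sum_{a\in T}\abs{M(a)}\geq\frac r8-t\cdot\frac{r}{16t}=\frac r{16}.
\]
Since $r/16\geq\tau/16\geq2tn^{1-1/t}$, Lemma~\ref{lem:stars} gives $\abs{B\cap N(T)}\leq32tn/r$, contrary to~\eqref{eq:T}.
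\end{proof}

It remains to combine the three lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $r$, $A$, and $B$ from Lemma~\ref{lem:initial}. Each vertex of $A$ has at least $\tau/4$ neighbours in $B$, so $\abs{B}\geq\tau/4$. Let
\[
A_0\coloneqq\set{a\in A\colon\deg^+(a)\leq r/(16t)},\qquad B_0\coloneqq\set{b\in B\colon\deg^+(b)<r/8}.
\]
Every vertex of $A\setminus A_0$ sends at least $r/(64t)\geq\lambda\abs{B}$ bad edges to $B$. Lemma~\ref{lem:dense} therefore gives $\abs{A\setminus A_0}<\tau/8$, and so $\abs{A_0}\geq r/2-\tau/8\geq r/4$.

Let $S\coloneqq\sum_{a\in A_0}\deg^+(a)$, so that $S\geq\tau\abs{A_0}$. There are at least $S/4$ bad edges between $A_0$ and $B$. By Lemma~\ref{lem:sparse}, $e(A_0,B\setminus B_0)<\tau\abs{A_0}/8\leq S/8$. Hence there are at least $S/8$ bad edges between $A_0$ and $B_0$. In particular, $\abs{B_0}\geq S/(8\abs{A_0})\geq\tau/8$.

Finally, by \eqref{eq:degree}, each $b\in B_0$ has at most $\abs{M(b)}<r/8\leq\abs{A_0}/2$ non-neighbours in $A_0$. Thus $S\geq e(A_0,B_0)\geq\frac12\abs{A_0}\abs{B_0}$, and there are at least $\frac1{16}\abs{A_0}\abs{B_0}$ bad edges between $A_0$ and $B_0$. Both sets have size at least $\tau/8$, so this contradicts Lemma~\ref{lem:dense}.
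\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Di~Braccio and Illingworth~\cite{DI24} conjecture that, for $t\leq s\leq s'$ and a suitable constant $K$, minimum degree $n+Kn^{1-1/t}$ even forces $K_{t,s,s'}$. The proof above covers the case $s=t$. Indeed, if $G$ is only assumed to be $K_{t,t,s'}$-free, then the first part of Theorem~\ref{thm:KST} gives the conclusion of Lemma~\ref{lem:stars} for all $d\geq2s'n^{1-1/t}$. Section~\ref{sec:proof} then applies unchanged, with $K$ large in terms of $t$ and $s'$. For $t=1$, a single booster suffices.

The case $s>t$ is not settled by this argument. The obstacle is Lemma~\ref{lem:sparse}: the edges between $A$ and $B$ may be too sparse for averaging to produce $s$ vertices of $A$ with enough common neighbours in $B$.

\end{document}
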